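\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stability of chirped periodic waves in nonlinear negative index materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral stability of chirped periodic waves is studied for the generalized nonlinear Schr\"odinger equation with pseudo-quintic nonlinearity and self-steepening. The amplitude and the sideband frequency are arbitrary, and integrability is not assumed. Explicit algebraic conditions for stability on the whole line are proved for waves with and without nodes. For two trigonometric families these conditions are also necessary: one family is stable exactly when the product of the dispersion and quintic coefficients is nonnegative, and the other exactly when it is nonpositive. A quartic polynomial that detects long-wave instability is derived for every periodic wave. It follows that the stability criterion proposed earlier for these waves is neither necessary nor sufficient.
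\end{abstract}

\maketitle

\section{Introduction}

Short pulses in negative index materials \cite{Veselago} are described by a generalized nonlinear Schr\"odinger equation (NLSE) with pseudo-quintic and self-steepening terms, derived by Scalora et al. \cite{Scalora}. Marklund et al. \cite{Marklund} examined its modulational instability, and Zhang and Yi \cite{ZY} found its chirped solitons. Later, Triki and Kruglov \cite{TK} obtained elliptic and trigonometric periodic waves with an intensity-dependent chirp, together with their solitary limits. They also proposed a stability criterion. It rests on a physical argument about radiation of dispersive waves and was not derived from the linearized equation.

Rigorous results are available for the bright solitons of this model \cite{CO,Ohta}. For periodic waves, the detailed results concern its integrable reductions. Bottman et al. \cite{BDN} proved spectral stability for the defocusing cubic NLSE. For the derivative NLSE, Hakkaev et al. \cite{HSS} studied perturbations with the period of the wave. Chen et al. \cite{CPU} classified stability on the line using the Lax pair and numerical spectra, and Ling et al. \cite{LTY} recently gave an analytic classification. Methods that avoid integrability have treated small waves \cite{GH}, and long-wave or co-periodic perturbations in equations without self-steepening \cite{BNR,LBJM,AR}. To our knowledge, no large-amplitude periodic wave has been proved stable against all sidebands when both higher-order terms are present.

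In this paper we prove such results. We write the linearized problem with the intensity as the independent variable and compare its quadratic form with two forms whose negative directions can be counted exactly. The resulting conditions involve only the coefficients of the model and the turning points of the intensity. They give the exact stability boundary of two trigonometric families of Ref.~\cite{TK} for all values of the coefficients.

Section II introduces the waves and the linearized equation. The stability conditions are stated in Sec.~III. Sections IV and V prove the stability and instability statements, respectively. Section VI summarizes the results and the cases left open.

\section{Traveling waves and linearized equation}

The envelope of the electric field satisfies \cite{Scalora}
\begin{equation}
i\psi_z+\frac{\sigma}{2}\psi_{tt}+\rho|\psi|^2\psi-\epsilon|\psi|^4\psi-i\nu(|\psi|^2\psi)_t=0,\label{model}
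\end{equation}
with real coefficients and $\sigma\neq0$. We set $g=-\nu/\sigma$, $s=\sigma z/2$ and $x=t-qz$. For real constants $q,a,j$ we make a gauge transformation of the usual type \cite{Kundu},
\begin{equation}
\psi=\Phi(x,s)\exp\Big[\frac{iqx}{\sigma}+i\Big(\frac{q^2}{\sigma^2}-a-gj\Big)s+i\Gamma\Big],\qquad \Gamma_x=-\frac{3g}{2}|\Phi|^2,\quad \Gamma_s=\frac{3g}{2}J,\label{gauge}
\end{equation}
where $J=2\,\mathrm{Im}(\bar\Phi\Phi_x)$. Equation (\ref{model}) becomes
\begin{equation}
i\Phi_s+\Phi_{xx}+\big[a+b|\Phi|^2+c|\Phi|^4-g(J-j)\big]\Phi=0,\qquad b=\frac{2(\rho\sigma+\nu q)}{\sigma^2},\quad c=\frac{3\nu^2-8\sigma\epsilon}{4\sigma^2}.\label{Phi}
\end{equation}
The two equations for $\Gamma$ are compatible because $(|\Phi|^2)_s+J_x=0$. We shall often use the identity
\begin{equation}
g^2-\frac{4c}{3}=\frac{8\epsilon}{3\sigma}.\label{key}
\end{equation}

Traveling waves have the form $\Phi=u(x)e^{i\theta(x)}$ with $2u^2\theta'=j$ and
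\begin{equation}
u''+au+bu^3+cu^5-\frac{j^2}{4u^3}=0.\label{profile}
\end{equation}
Their chirp is $-q/\sigma-3\nu u^2/2\sigma-j/2u^2$. The waves of Ref.~\cite{TK} are those with $j=0$. The intensity $Y=u^2$ obeys
\begin{equation}
(Y')^2=R(Y)=-\tfrac43cY^4-2bY^3-4aY^2+4h_0Y-j^2,
\end{equation}
where $h_0$ is a constant. In a periodic wave, $Y$ oscillates with period $T$ between simple roots $0\le Y_-<Y_+$. We write
\begin{equation}
R=SU,\qquad S=(Y_+-Y)(Y-Y_-),
\end{equation}
so that $U$ has degree at most two and is positive on $[Y_-,Y_+]$. If $Y_-=0$, then $j=0$ and $u(x+T)=-u(x)$. We call such a wave nodal, and all other waves nodeless.

Now put $\Phi=e^{i\theta}(u+v+iw)$ with $v,w\propto e^{\lambda s}$. Linearization of Eq.~(\ref{Phi}) gives
\begin{equation}
2\lambda uv=-J_1',\qquad \lambda w=-L_+v-\Big(gu+\frac{j}{2u^3}\Big)J_1,\qquad J_1=2(uw'-u'w)+\frac{2jv}{u},\label{lin}
\end{equation}
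where $L_+=-\partial_x^2-a-3bu^2-5cu^4-3j^2/4u^4$. Equation (\ref{profile}) implies $L_+u'=0$.

The spectrum of the linearization of Eq.~(\ref{model}) in $L^2(\mathbb R)$ consists of the values of $\lambda$ that admit Bloch solutions \cite{Gardner}. We label these by $\mu\in[0,1)$, so that $uv$ and $uw$ acquire the factor $e^{2\pi i\mu}$ over a period. The wave is called \emph{stable} if the whole spectrum is imaginary. By reversibility the spectrum is symmetric under $\lambda\to-\lambda$, so otherwise there is a growing mode. Since the eigenvalues depend continuously on $\mu$, it suffices to consider $0<\mu<1$. For these $\mu$ the operator $\partial_x$ is invertible. The linearization of Eq.~(\ref{gauge}) is then one-to-one, and we may work with Eq.~(\ref{lin}).

For $\lambda\ne0$ define $\xi=-J_1/\lambda$. Then $\xi'=2uv$, and $\xi$ determines $v$ and $w$. Elimination of $w$ yields
\begin{equation}
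-\big(u^{-1}L_+u^{-1}\xi'\big)'+\lambda(2\beta\xi'+\beta'\xi)+\lambda^2\frac{\xi}{Y}=0,\qquad \beta=g+\frac{j}{Y^2}.\label{xi}
\end{equation}
Because $L_+(u'f)=-(u'^2f')'/u'$, in the variable $Y$ this equation reads
\begin{equation}
(\alpha\xi_{YY})_{YY}+\lambda(2\beta\xi_Y+\beta_Y\xi)+\lambda^2\gamma\xi=0,\qquad \alpha=\frac{R^{3/2}}{Y},\quad \gamma=\frac{1}{YR^{1/2}},\label{xiY}
\end{equation}
with $R^{1/2}=Y'$.

\section{Stability conditions for chirped periodic waves}

By the chord of a function on $[Y_-,Y_+]$ we mean the linear function that agrees with it at both ends. No statement below restricts the amplitude.

\begin{description}\item[\textbf{1. Nodeless waves}]\end{description}

Suppose that $gY^2+j$ does not vanish on $[Y_-,Y_+]$, and define
\begin{equation}
N=\Big(gY+\frac{j}{Y_+}\Big)\Big(gY+\frac{j}{Y_-}\Big),\qquad F_1=|gY^2+j|^{1/2}\Big(\frac UN\Big)^{3/4},\qquad F_2=|gY^2+j|^{1/2}\Big(\frac UN\Big)^{1/4}.
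\end{equation}
\emph{The wave is stable if the chord $\ell$ of $F_1$ satisfies}
\begin{equation}
\ell\le F_1\quad\text{and}\quad \ell\le F_2\qquad\text{on }[Y_-,Y_+].\label{C1}
\end{equation}
When $F_1$ and $F_2$ are concave, this reduces to $U(Y_\pm)\le N(Y_\pm)$. For example, the defocusing cubic NLSE has $N=U(0)$ and a decreasing linear $U$, in agreement with Ref.~\cite{BDN}.

For $j=0$ we have $U=YU_1$ with $U_1$ linear. Then $F_1\propto Y^{1/4}U_1^{3/4}$ and $F_2\propto Y^{3/4}U_1^{1/4}$ are weighted geometric means of positive linear functions, and so are concave. Hence \emph{a nodeless wave with $j=0$ is stable if}
\begin{equation}
g^2Y_\pm^2\ge U(Y_\pm).\label{C0}
\end{equation}
Sufficiently strong self-steepening therefore stabilizes every such intensity profile.

\begin{description}\item[\textbf{2. Nodal waves}]\end{description}

\emph{A nodal wave is stable if $\sqrt U$ is nowhere below its chord and}
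\begin{equation}
|g|\,Y_+\le\sqrt{U(0)}-\sqrt{U(Y_+)}.\label{C2}
\end{equation}
The chord condition holds whenever all roots of $R$ are real, since $\sqrt U$ is then concave.

\begin{description}\item[\textbf{3. Trigonometric waves connected to bright solitary waves}]\end{description}

The wave in Eq.~(33) of Ref.~\cite{TK} has $j=0$, $c>0$ and
\begin{equation}
Y=\frac{A^2}{1+B\cos w_0x},\qquad 0<|B|<1,\qquad U=\tfrac43cY^2.\label{W1}
\end{equation}
\emph{It is stable if and only if $\sigma\epsilon\ge0$.} Sufficiency follows from Eqs.~(\ref{key}) and (\ref{C0}). Necessity is proved in Sec.~V.

\begin{description}\item[\textbf{4. Trigonometric waves connected to gray and dark solitary waves}]\end{description}

The wave in Eq.~(57) of Ref.~\cite{TK} is nodal, with $c>0$ and
\begin{equation}
Y=\frac{A^2}{1+B\tan^2w_0x},\qquad B>0,\ B\ne1,\qquad U=\tfrac43c\,(Y-y)^2,\quad y=\frac{A^2}{1-B}.\label{W2}
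\end{equation}
Equation (47) of that paper, with parameter $B_0$, is a translate of this wave with $B=1+1/B_0$.

\emph{For $B<1$ the wave (\ref{W2}) is stable if and only if $\sigma\epsilon\le0$. For $B>1$ it is unstable whenever $\sigma\epsilon\ge0$ or $B\le4$.} For $B<1$ the function $\sqrt U$ is linear and decreasing, so Eq.~(\ref{C2}) becomes $g^2\le4c/3$. This gives the stability statement. The instability statements are proved in Sec.~V.

\begin{description}\item[\textbf{5. Elliptic waves}]\end{description}

The wave in Eq.~(21) of Ref.~\cite{TK} has $c<0$ and $Y_3\le Y\le Y_2$, where $Y_1>Y_2>Y_3>Y_4$ are the roots of $R$. Here $U=\frac43|c|(Y_1-Y)(Y-Y_4)$. By Eqs.~(\ref{C0}) and (\ref{C2}), it is stable if
\begin{align}
&3g^2Y_3\ge4|c|(Y_1-Y_3)&&(Y_4=0),\\
&|g|Y_2\le2\sqrt{|c|/3}\,\Big[\sqrt{Y_1|Y_4|}-\sqrt{(Y_1-Y_2)(Y_2+|Y_4|)}\Big]&&(Y_3=0).
\end{align}

Next let $j=0$ and $c>0$, and suppose that all roots of $R$ are real and nonnegative. For $\epsilon=0$ these are stable waves of the derivative NLSE \cite{CPU,LTY}. \emph{The nodeless ones are stable for all $\sigma\epsilon\ge0$, and the nodal ones for all $\sigma\epsilon\le0$.} In the first case $U\le\frac43cY^2$, so Eq.~(\ref{C0}) applies. In the second case $U=\frac43c(Y_1-Y)(Y_2-Y)$ with $Y_1,Y_2>Y_+$. The Cauchy--Schwarz inequality gives $\sqrt{Y_1Y_2}\ge Y_++\sqrt{(Y_1-Y_+)(Y_2-Y_+)}$, so Eq.~(\ref{C2}) applies.

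We can now test the criterion of Ref.~\cite{TK}, which for nodal waves reads $\sigma\rho+q\nu>0$, that is, $b>0$. The wave (\ref{W2}) has $b=-\frac23cA^2(3-B)/(1-B)$. For $1<B<3$ the criterion holds, but the wave is always unstable. For $B<1$ and $\sigma\epsilon\le0$ the criterion fails, but the wave is stable. Moreover, the wave (\ref{W1}) is unstable for the signs $\sigma<0<\epsilon$ used to illustrate it in Ref.~\cite{TK}.

\section{Stability analysis of periodic waves}

Throughout this section $0<\mu<1$ and $\lambda=-i\Omega$. Hermitian forms act on smooth Bloch functions, and $n(\cdot)$ is the largest dimension of a subspace on which a form is negative definite.

\begin{description}\item[\textbf{1. Quadratic forms}]\end{description}

Let $V=\xi'/u$. In the nodal case we require $\xi'$ to vanish at the nodes, so that $V$ is smooth. Define
\begin{equation}
\mathcal P_\Omega=\mathcal A+2\Omega\mathcal D-\Omega^2\mathcal K,\qquad \mathcal A[\xi]=\langle L_+V,V\rangle,\qquad \mathcal D[\xi]=\int_0^T\beta\,\mathrm{Im}(\bar\xi\xi')\,dx .
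\end{equation}
For nodeless waves we set $\mathcal K[\xi]=\int_0^T|\xi|^2Y^{-1}dx$. For nodal waves we set $\mathcal K[\xi]=\langle L_-^{-1}V,V\rangle$, where $L_-=-\partial_x^2-a-bu^2-cu^4$ and $L_-u=0$. In the nodal case Eq.~(\ref{lin}) reads $\lambda v=L_-w$ and $L_+V-2g\lambda u\xi+\lambda^2L_-^{-1}V=0$. In both cases an eigenfunction with $\lambda\neq0$ is a null vector of the sesquilinear form $\mathcal P_\Omega$.

We use the oscillation theorem for Hill's equation \cite{Eastham}. For a nodeless wave, $u'$ is periodic with two zeros per period. Zero is thus the second or third periodic eigenvalue of $L_+$, and $n(\mathcal A)=2$, while $\mathcal K>0$. For a nodal wave, $u$ and $u'$ are antiperiodic with one zero per period. Zero is thus the first or second antiperiodic eigenvalue of each of $L_\pm$. Since $V$ is not antiperiodic, both operators are invertible and have one negative eigenvalue. In either case
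\begin{equation}
n(\mathcal A)+n(\mathcal K)=2.\label{two}
\end{equation}

The forms have the common representation
\begin{equation}
\mathcal P_\Omega[\xi]=\oint\Big[\alpha|\xi_{YY}|^2+2\Omega\beta\,\mathrm{Im}(\bar\xi\xi_Y)-\Omega^2\gamma|\xi|^2\Big]dY.\label{PY}
\end{equation}
The integral runs over one period and is a Hadamard finite part: intervals of half-width $\delta$ about the turning points are removed, and the term proportional to $1/\delta$ is discarded. For $\mathcal A$, Eq.~(\ref{PY}) follows from
\[
|V'|^2+\frac{u'''}{u'}|V|^2=\Big|V'-\frac{u''}{u'}V\Big|^2+\Big(\frac{u''}{u'}|V|^2\Big)',\qquad V=2u'\xi_Y .
\]
For the nodal $\mathcal K$, it follows by integration by parts from $u^2(L_-^{-1}V/u)'=-\xi$. In both cases the boundary terms equal $\mathrm{const}/\delta+O(\delta)$. The finite part is unchanged by smooth reparametrizations that commute with reflection about the turning points.

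Now replace $\alpha,\gamma$ in Eq.~(\ref{PY}) by $\tilde\alpha,\tilde\gamma$, and call the resulting form $\tilde{\mathcal P}_\Omega$. Suppose that $\alpha/\tilde\alpha$ and $\tilde\gamma/\gamma$ are smooth functions of $Y$ that are at least one. Suppose also that $\alpha/\tilde\alpha=1$ at $Y_\pm$ and, in the nodal case, that $\tilde\gamma/\gamma=1$ at $Y=0$. The singularities then cancel in the difference, whose integrand is nonnegative. Therefore
\begin{equation}
\mathcal P_\Omega\ge\tilde{\mathcal P}_\Omega .\label{comp}
\end{equation}

\begin{description}\item[\textbf{2. Exclusion of complex frequencies}]\end{description}

The next statement is a version of the Hamiltonian--Krein index count \cite{HK}. \emph{If there are $\Omega_-<0<\Omega_+$ such that}
\begin{equation}
n(\mathcal P_{\Omega_\pm})+n(\mathcal K)\le1,\label{window}
\end{equation}
\emph{then all eigenfrequencies $\Omega$ with the given $\mu$ are real.}

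To prove it, consider for real $\Omega$ the form on pairs $X=(\xi,\eta)$,
\[
\mathcal H_\Omega[X]=\mathcal P_\Omega[\xi]+\mathcal K[\eta-\Omega\xi]=\mathcal H_0[X]+\Omega\mathcal B[X],
\]
where $\mathcal H_0=\mathcal A[\xi]+\mathcal K[\eta]$ and $\mathcal B=2\mathcal D[\xi]-2\,\mathrm{Re}\,\mathcal K(\xi,\eta)$. Its index is $n(\mathcal P_\Omega)+n(\mathcal K)$.

Let $\xi_0$ be an eigenfunction with nonreal frequency $\Omega_0$, and let $X_0=(\xi_0,\Omega_0\xi_0)$. Then $\mathcal H_0(X_0,\cdot)+\Omega_0\mathcal B(X_0,\cdot)=0$, so $\mathcal H_0[X_0]=\mathcal B[X_0]=0$. The functional $\mathcal B(X_0,\cdot)$ is nonzero because $\mathcal K$ is nondegenerate. Denote its kernel by $\mathcal E$.

For every real $\Omega$ we have $\mathcal H_\Omega(X_0,\cdot)=(\Omega-\Omega_0)\mathcal B(X_0,\cdot)$. Thus $X_0$ is a neutral vector outside the kernel of $\mathcal H_\Omega$, and its orthogonal complement is $\mathcal E$. It spans a plane of signature $(1,1)$ with any vector outside $\mathcal E$. Splitting off this plane shows that restriction to $\mathcal E$ lowers the index by exactly one. By Eq.~(\ref{window}), both $\mathcal H_{\Omega_+}$ and $\mathcal H_{\Omega_-}$ are nonnegative on $\mathcal E$. So is their convex combination $\mathcal H_0$. Hence $n(\mathcal H_0)=1$, contrary to Eq.~(\ref{two}).

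Complex conjugation maps $(\Omega,\mu)$ to $(-\Omega,1-\mu)$. It is therefore enough to find a suitable $\Omega_+$ for every $\mu$.

\begin{description}\item[\textbf{3. Proof for nodeless waves}]\end{description}

Changing the signs of both $\beta$ and $\Omega$ leaves $\mathcal P_\Omega$ unchanged, so we take $\beta>0$. The primitive $h=gY-j/Y$ of $\beta$ increases from $h_-$ to $h_+$. Define a smooth coordinate $\vartheta$, which grows by $2\pi$ per period, by
\[
h=\tfrac12(h_++h_-)-\varrho\cos\vartheta,\qquad\varrho=\tfrac12(h_+-h_-).
\]
Then $\varrho^2\sin^2\vartheta=(h_+-h)(h-h_-)=SN/Y^2$. We choose
\begin{equation}
\tilde\alpha=\frac{\ell^2\varrho^3\sin^3\vartheta}{\beta},\qquad\tilde\gamma=\frac{\beta}{\ell^2\varrho\sin\vartheta}.
\end{equation}
This gives $\alpha/\tilde\alpha=F_1^2/\ell^2$ and $\tilde\gamma/\gamma=F_2^2/\ell^2$. Condition (\ref{C1}) therefore implies Eq.~(\ref{comp}), and it remains to show that $n(\tilde{\mathcal P}_\Omega)=1$ for some $\Omega>0$.

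For the rest of this section primes denote $d/d\vartheta$. Put
\[
\xi=\ell\chi,\qquad \chi'=m\zeta,\qquad m=\frac{\varrho}{\beta\ell^2}>0,\qquad\omega=\frac\Omega\varrho .
\]
Since $\ell$ is linear, $\xi_{YY}=\ell^{-1}(\ell^2\chi_Y)_Y$, and $\ell^2\chi_Y=\zeta/\sin\vartheta$. The first term of Eq.~(\ref{PY}) becomes $\varrho^2\oint|\zeta'-\zeta\cot\vartheta|^2d\vartheta=\varrho^2\int(|\zeta'|^2-|\zeta|^2)d\vartheta$. Adding the other two terms, we obtain
\begin{equation}
\tilde{\mathcal P}_\Omega=\varrho^2\int_0^{2\pi}\big(|\zeta'|^2-|\zeta-i\omega\chi|^2\big)d\vartheta.\label{Hillform}
\end{equation}

A null vector of this form satisfies $\Theta'=i\omega(\zeta-i\omega\chi)$, where $\Theta=(\zeta''+\zeta-i\omega\chi)/m$. It follows that $\Theta''=i\omega\zeta'+\omega^2m\zeta$ and $\omega\zeta''=i\Theta'+\omega m\Theta$. Hence $\Theta+\omega\zeta$ and $e^{i\vartheta}(\Theta-\omega\zeta)$ solve the Bloch problem
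\begin{equation}
-f''+if'=\Lambda mf\label{Hill}
\end{equation}
with $\Lambda=-\omega$ and $\Lambda=\omega$, respectively. If neither value is an eigenvalue, then $\zeta=0$, and so $\chi=0$.

The operator on the left of Eq.~(\ref{Hill}) has the symbol $p(p-1)$ with $p\in\mu+\mathbb Z$. This is negative only for $p=\mu$, so the eigenvalues satisfy $\Lambda_1<0<\Lambda_2\le\Lambda_3\le\cdots$. The operator $(-\partial^2+i\partial)^{-1}m$ is of trace class. Computing its trace in the Fourier basis gives
\begin{equation}
\sum_{i\ge1}\frac1{\Lambda_i}=\frac1{2\pi}\int_0^{2\pi}m\,d\vartheta\sum_{p\in\mu+\mathbb Z}\Big(\frac1{p-1}-\frac1p\Big)=0 .
\end{equation}
Thus $1/|\Lambda_1|>1/\Lambda_2$, that is, $|\Lambda_1|<\Lambda_2$, for every positive weight $m$. The form (\ref{Hillform}) is therefore nondegenerate at $\omega=(|\Lambda_1|+\Lambda_2)/2$.

We now deform $m$ linearly to $1$, keeping this rule for $\omega$. On Bloch functions in $H^2$ the form is a compact perturbation of a coercive form. It varies continuously and stays nondegenerate, so its index is constant. For $m=1$ its symbol is proportional to
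\[
p^4-(p-\omega)^2=(p^2-p+\omega)(p^2+p-\omega).
\]
The first factor is always positive, and the second is negative only for $p=\mu-1$. The index is one, and stability under condition (\ref{C1}) follows from Eq.~(\ref{window}).

\begin{description}\item[\textbf{4. Proof for nodal waves}]\end{description}

Now let $\ell$ be the chord of $\sqrt U$, and let $-k$ be its slope. Condition (\ref{C2}) says that $|g|\le k$. Let $\tilde{\mathcal P}_\Omega$ be the form of the profile with $U$ replaced by $\ell^2$. Since $U\ge\ell^2$ with equality at both ends, Eq.~(\ref{comp}) holds. As $n(\mathcal K)=1$, we must find $\Omega_\pm$ with $\tilde{\mathcal P}_{\Omega_\pm}\ge0$.

It is enough to do this for $g=k$. Indeed, $\tilde{\mathcal P}_\Omega$ is an affine function of the point $(g\Omega,\Omega^2)$. If it is nonnegative at the two points $(k\Omega_\pm,\Omega_\pm^2)$, it is nonnegative on the segment joining them. On that segment, the first coordinate divided by the square root of the second takes every value in $[-k,k]$. The values $g$ and $-g$ supply the required positive and negative frequencies.

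For $g=k$, put $\xi=\ell\chi$ and
\[
\frac Y\ell=\frac{Y_+(1-\cos\vartheta)}{2\ell(Y_+)},\qquad r^2=\frac{\ell(0)}{\ell(Y_+)}\ge1,\qquad n_0^2=\ell(0)\ell(Y_+),\qquad\omega=\frac{\Omega}{n_0^2}.
\]
For the comparison profile $\vartheta=n_0x$. With $Z=r(1-\cos\vartheta)$ and $Q=\sin^2\vartheta+Z^2$, we have $Y/\ell^2=Y_+Q/4n_0^2$. Equation (\ref{PY}) becomes
\begin{equation}
\tilde{\mathcal P}_\Omega=\frac{4n_0^5}{Y_+}\oint\Big[\frac{|\chi''-\chi'\cot\vartheta|^2-\omega^2|\chi|^2}{Q}+2\omega\hat\beta\,\mathrm{Im}(\bar\chi\chi')\Big]d\vartheta,\qquad\hat\beta=-\frac{(Z/Q)'}{\sin\vartheta}.
\end{equation}
In terms of $\mathcal T=\sin\vartheta\,\partial^2-\cos\vartheta\,\partial$, a null vector satisfies
\[
\mathcal T\Big(\frac{\mathcal T\chi}{Q}\Big)+i\omega\mathcal T\Big(\frac{Z\chi}{Q}\Big)-i\omega\frac ZQ\mathcal T\chi-\omega^2\frac{\sin^2\vartheta}{Q}\chi=0 .
\]
This equation is equivalent to the pair
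\begin{equation}
(\mathcal T+i\omega Z)\chi=QM,\qquad(\mathcal T-i\omega Z)M=\omega^2\chi.\label{pair}
\end{equation}
The function $M$ is smooth. Indeed, the only zero of $Q$ is a double zero at $\vartheta=0$. There $Z$ and $\mathcal T\chi$ also vanish to second order, because $\chi'(0)=0$ and $(\mathcal T\chi)'=\sin\vartheta\,(\chi'''+\chi')$.

We eliminate $\chi$ from Eq.~(\ref{pair}) using $\mathcal T^2=\sin^2\vartheta\,(\partial^4+\partial^2)$ and $[\mathcal T,Z]=2r\sin^2\vartheta\,\partial$. The result has constant coefficients:
\begin{equation}
M''''+M''-2i\omega rM'-\omega^2M=0 .
\end{equation}
A null vector with $\omega>0$ therefore requires $\omega=rp\pm|p|\sqrt{p^2+r^2-1}$ for some $p\in\mu+\mathbb Z$.

The function $\varphi(p)=p(\sqrt{p^2+r^2-1}-r)$ is strictly convex for $p\geq0$ and vanishes at $0$ and $1$. The two smallest positive values of $\omega$ are
\begin{equation}
\omega_1=-\varphi(\mu),\qquad\omega_2=\min\{\varphi(\mu)+2r\mu,\ \varphi(2-\mu)\}.
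\end{equation}
We have $\omega_1<\omega_2$, because $\varphi(\mu)+r\mu>0$ and $\varphi(\mu)+\varphi(2-\mu)>2\varphi(1)=0$. The form is thus nondegenerate at $\omega=(\omega_1+\omega_2)/2$ for every $r\ge1$.

As a form in $V$, it corresponds to $L_+$ plus a bounded operator, and it depends continuously on $r$. Its index can therefore be computed at $r=1$. There $k=0$ and $L_+=L_-=n_0^2(-\partial^2-\frac14)$. The eigenvalues of $L_+-\Omega^2L_-^{-1}$ are $n_0^2(\Lambda-\omega^2/\Lambda)$ with $\Lambda=p(p+1)$. The only negative $\Lambda$ is $-\omega_1$, and the least positive one is $\omega_2$. All these eigenvalues are thus positive. Hence $\tilde{\mathcal P}_\Omega>0$, which completes the proof.

\section{Analysis of long-wave instability}

Long-wave expansions of the monodromy matrix are a standard route to modulational instability \cite{BNR,LBJM,AR}. Equation (\ref{xiY}) makes the expansion explicit for all the waves considered here.

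Let $h$ be any primitive of $\beta$, and redefine $M$ by $\lambda M=\alpha\xi_{YY}+\lambda h\xi$. Then
\begin{equation}
\binom{\xi}{M}_{YY}=\frac\lambda\alpha\begin{pmatrix}-h&1\\-h^2-R/Y^2&h\end{pmatrix}\binom{\xi}{M}.
\end{equation}
Represent each component $f$ by the pair $(f-Yf_Y,f_Y)$. This gives a first-order system whose matrix is proportional to $\lambda$.

The coefficients of Eq.~(\ref{lin}) are analytic, so its Floquet multipliers can be computed along a line with small $\mathrm{Im}\,x\neq0$. This line maps to a loop around $[Y_-,Y_+]$ that avoids all singular points. The monodromy matrix is $1+\lambda\mathcal S+O(\lambda^2)$, where
\begin{equation}
\mathcal S=\begin{pmatrix}-EG&EI\\-E\Pi&EG\end{pmatrix},\quad E=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad(I,G,\Pi)=\oint\Big(1,\,h,\,h^2+\frac R{Y^2}\Big)\begin{pmatrix}1&Y\\Y&Y^2\end{pmatrix}\frac{dY}{\alpha}.
\end{equation}
These integrals are real. The characteristic polynomial of $\mathcal S$ is
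\begin{equation}
W(\tau)=\det\begin{pmatrix}I&G-\tau E\\G+\tau E&\Pi\end{pmatrix}=\tau^4+W_2\tau^2+W_1\tau+W_0 .
\end{equation}
With $\lambda=2\pi\mu\Lambda$, the Bloch condition becomes $\det(\Lambda\mathcal S-i)+O(\mu)=0$. By Hurwitz's theorem, each root $\tau\ne0$ of $W$ gives an eigenvalue $\lambda=2\pi i\mu/\tau+o(\mu)$. Hence \emph{a periodic wave is unstable if $W$ has a nonreal root.}

If all roots are real, the sum of their squares is $-2W_2$. The inequality of arithmetic and geometric means then gives
\begin{equation}
W_2\le0,\qquad W_0\le W_2^2/4.\label{nec}
\end{equation}

For the trigonometric waves we rescale $x$ and $\Phi$ so that $R=S(Y-y)^2$. This leaves one further scaling free. By Eq.~(\ref{key}), in the new units $g^2=1+d$, where $d\ge-1$ has the sign of $\sigma\epsilon$. For a polynomial $f$ of degree at most five, with coefficient $f_5$ of $Y^5$, the residues at $y$ and at infinity give
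\begin{equation}
-\frac1{2\pi}\oint\frac{f\,dY}{R^{3/2}}=\frac12\frac{d^2}{dY^2}\big(f|S|^{-3/2}\big)\Big|_{Y=y}+f_5\,\mathrm{sgn}(Y_+-y).\label{res}
\end{equation}
Below we drop a common real factor from $I,G,\Pi$, which only rescales $\tau$.

\begin{description}\item[\textbf{1. Nodeless trigonometric waves}]\end{description}

For the wave (\ref{W1}) we have $y=0$. Take $Y_-Y_+=1$, $m_0=(Y_-+Y_+)/2$ and $h=gY$. Then $|S|^{-3/2}=1+3m_0Y+\cdots$, and Eq.~(\ref{res}) gives
\[
I=\begin{pmatrix}3m_0&1\\1&0\end{pmatrix},\qquad G=\begin{pmatrix}g&0\\0&0\end{pmatrix},\qquad\Pi=\begin{pmatrix}-m_0&-1\\-1&d\end{pmatrix},
\]
\begin{equation}
W=\tau^4-(2+3m_0d)\tau^2-2gd\tau+1+m_0d .
\end{equation}
For $d<0$, the first inequality in Eq.~(\ref{nec}) requires $m_0|d|\le2/3$, whereas the second requires $m_0|d|\ge8/9$. The wave is therefore unstable whenever $\sigma\epsilon<0$.

\begin{description}\item[\textbf{2. Nodal trigonometric waves}]\end{description}

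For the wave (\ref{W2}) take $Y_+=1$ and $r=B^{-1/2}$, so that $y=r^2/(r^2-1)$. We use $h=g(Y-y)$ and the basis $(1,Y-y)$, which does not change $W$. Near $y$, the function $Y|S|^{-3/2}$ is proportional to $1+\kappa_1(Y-y)+\kappa_2(Y-y)^2+\cdots$, where
\[
\kappa_1=-\frac{4y-1}{2y(y-1)},\qquad\kappa_2=\frac{3(8y^2-4y+1)}{8y^2(y-1)^2}.
\]
With $\kappa_0=|y|^{1/2}|y-1|^{3/2}$, Eq.~(\ref{res}) gives
\[
I=\begin{pmatrix}\kappa_2&\kappa_1\\\kappa_1&1\end{pmatrix},\qquad G=g\begin{pmatrix}\kappa_1&1\\1&0\end{pmatrix},\qquad\Pi=\begin{pmatrix}d+1/y&0\\0&-d\kappa_0\end{pmatrix}.
\]
The determinant equals $(\tau^2-2g\tau+B)[(\tau+g)^2+d\kappa_0(\kappa_2-\kappa_1^2)]+d\kappa_0\kappa_1^2\tau^2$. Its coefficients are
\begin{equation}
W_2=B-3+dC_1,\qquad W_1=2g(B-1+dC_2),\qquad W_0=B(1-dC_2),
\end{equation}
where
\[
C_1=\frac{3(r-1)^2(5r^2+2r+1)}{8r^3},\qquad C_2=\frac{(r-1)^3(3r+1)}{8r^3}.
\]

First let $B<1$ and $d>0$. We may take $g>1$, since a change in the sign of $g$ reverses $\tau$. Suppose that all roots are real. Then $W_2\le0$ gives $d\le d_*=(3-B)/C_1$. We also have $0<d_*C_2\le1-B$, because $(3r^2-1)(3r+1)\le3(r+1)(5r^2+2r+1)$. Thus for $\tau\ge0$,
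\[
W(-\tau)\ge\tau^4+(B-3+dC_1)\tau^2+2(1-B-dC_2)\tau+B(1-dC_2).
\]
The right side is affine in $d$. At $d=0$ it equals $(\tau-1)^2(\tau^2+2\tau+B)\ge0$, and at $d=d_*$ it is positive. It is therefore positive for $0<d\le d_*$. All roots of $W$ would then be positive, although their sum is zero. This contradiction proves instability for $B<1$ and $\sigma\epsilon>0$.

Next let $B>1$, so that $C_2<0$. If $d\ge0$, then $W_0>1$ and $W_2>-2$, which is incompatible with Eq.~(\ref{nec}). If $-1\le d<0$, the same two bounds hold provided that $C_1<B-1$ and $|C_2|<1-r^2$. These conditions are equivalent to
\[
15r^3-r^2+5r-3>0,\qquad(1-r)^2(3r+1)<8r^3(1+r).
\]
Both hold at $r=1/2$, and by monotonicity for $1/2\le r<1$. This proves instability for $1<B\le4$.

Some restriction on $B$ is needed in this argument. For $\nu=0$ and $B=25/4$ one finds $W=\tau^4-\frac{143}{64}\tau^2+\frac{115}{256}$, which has four real roots.

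\section{Conclusion}

We have proved explicit conditions under which chirped periodic waves of the generalized NLSE are spectrally stable against all sideband perturbations. They apply at arbitrary amplitude, to elliptic as well as trigonometric waves, and to chirps with a nonzero integration constant. Self-steepening enters the conditions in opposite ways for the two types of wave with $j=0$: it must exceed a threshold for nodeless waves and stay below one for nodal waves. For the wave (\ref{W1}), and for the wave (\ref{W2}) with $B<1$, the stability boundary is exactly $\sigma\epsilon=0$, and the two families are stable on opposite sides of it.

For general elliptic waves our stability conditions are sufficient and the reality of the roots of $W$ is necessary; the waves between these two tests remain undecided. The same is true of the wave (\ref{W2}) with $B>4$ and $\sigma\epsilon<0$ when $W$ has only real roots. Nonlinear stability and the solitary limits are not treated here.

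\end{document}
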